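\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\CFD}{\widehat{CFD}}
\newcommand{\CFA}{\widehat{CFA}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cut}{\setminus\!\setminus}
\begin{document}
\title{Floer Simple Knots in Circle Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the rationally null-homologous Floer simple knots in the circle bundle of Euler number $n$ over a closed oriented surface of genus $g\ge1$, for all $|n|\ge 2g-1$. Apart from the unknot, they are lifts of separating simple closed curves, with winding in an explicit range. This proves the positive genus analogue of the Hedden--Rasmussen conjecture for $L(n,1)$. The proof combines a deformation of bordered invariants with a rigidity theorem for knots in a solid torus that are Floer simple in two different lens spaces.

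\noindent\textbf{Key words}: Floer Simple Knot, Circle Bundle, Bordered Floer Homology, L-space Slope.
\end{abstract}

\section{Introduction}

Let $K$ be a rationally null-homologous knot in a closed oriented three-manifold $Y$. There is a spectral sequence from $\HFK(Y,K)$ to $\HF(Y)$ \cite{OSknot}, so
\[
\rk\HFK(Y,K)\ge\rk\HF(Y).
\]
Knots for which the two ranks agree are called \emph{Floer simple}, and the basic problem is to list them.

In $S^3$ only the unknot is Floer simple \cite{OSgenus}. Ni classified the Floer simple knots in $\#^kS^1\times S^2$ \cite{NiAct}, and showed that a surface bundle with fiber of genus at least two contains no nontrivial one \cite{NiHier}. Answering a question of Ni, and using a theorem of Binns on sutured manifolds, Chen \cite{Chen} reached the same conclusion for every irreducible manifold with nonzero Thurston norm.

Much less is known in irreducible manifolds that do contain nontrivial Floer simple knots. The model statement is the conjecture of Hedden, Rasmussen and Baker--Grigsby--Hedden \cite{Hedden,Ras,BGH} that a Floer simple knot in a lens space is a simple knot. It implies the Berge conjecture and is open; see \cite{GLL} for a recent account. For $L(n,1)$ it predicts that every Floer simple knot lies on a Heegaard torus.

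We consider the circle bundle $\pi:Y_{g,n}\to\Sigma$ of Euler number $n$ over the closed oriented surface of genus $g$. Reversing orientation, we take $n\ge0$. For $g=0$ this is $L(n,1)$. For $g,n\ge1$ it is irreducible with positive Betti number and zero Thurston norm, so it lies in the case left open by \cite{NiHier,Chen}. It has no horizontal foliation exactly when $n\ge2g-1$, and in this range its Floer homology has rank $4^gn$.

Let $c\subset\Sigma$ be a simple closed curve that separates $\Sigma$ into surfaces of genera $h$ and $g-h$. We allow $h=0$. On the torus $\pi^{-1}(c)$ we have the fiber $f$, and the boundaries $s_1,s_2$ of sections over these two surfaces. Orient them so that $s_2=s_1+nf$, and let
\[
K(h,a)\subset\pi^{-1}(c)\quad\text{be the curve of class } s_1+af .
\]
Thus $K(0,1)$ is a fiber and $K(0,a)$ is an $(a,1)$-cable of a fiber. When $g=0$, the knots $K(0,a)$ with $1\le a\le n-1$ are the nontrivial simple knots in $L(n,1)$.

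Our main result is the following.

\begin{theorem}\label{main}
Let $g\ge1$ and $n\ge2g-1$. A nontrivial rationally null-homologous knot in $Y_{g,n}$ is Floer simple if and only if it is isotopic to $K(h,a)$, for some separating curve $c$, with
\[
0\le h<g,\qquad \max\{1,2h-1\}\le a\le n-2(g-h)+1 .
\]
\end{theorem}

To our knowledge, this is the first classification of Floer simple knots in an infinite family of irreducible manifolds that contain nontrivial ones. The fiber is dual to a large surgery on the Borromean knot, so its simplicity for $n\ge 2g$ is implicit in \cite{OSknot}. The content of the theorem is the remaining examples and, above all, the completeness of the list.

The proof uses a result about arbitrary lens spaces. It is a Floer-theoretic counterpart of the theorem of Berge and Gabai on knots in a solid torus with two solid torus surgeries. We count $S^3$, but not $S^1\times S^2$, as a lens space.

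\begin{theorem}\label{two}
Let $K$ be a knot in a solid torus $V$, not contained in a ball. Suppose that $K$ is Floer simple in the lens spaces obtained by filling $\partial V$ along two different slopes. Then $K$ is a closed braid, and there is a $0$- or $1$-bridge braid $B\subset V$ such that:
\begin{enumerate}
\item[(a)] $K$ and $B$ have the same winding number, their exteriors in $V$ have the same Alexander polynomial, and they are Floer simple in the same lens space fillings;
\item[(b)] if $B$ is the core of $V$ or a cable of the core, then $K$ is isotopic to $B$.
\end{enumerate}
\end{theorem}

We do not prove the Hedden--Rasmussen conjecture itself, because in genus zero we have no way to produce a second filling. We also do not treat the bundles with $0<n\le 2g-2$.

To prove Theorem \ref{main}, we first move $K$ off the handles of $\Sigma$ with a Thurston norm argument, following Ni \cite{NiHier}. We then deform the bordered invariant of a handle into a sum of invariants of solid tori. This shows that $K$ stays Floer simple when each handle is replaced by any of three consecutive solid tori. Theorem \ref{two} identifies $K$ in the resulting lens spaces and supplies infinitely many further fillings, from which we recover the exterior of $K$. A count of bigons gives the range of $a$.

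\section{Preliminary}

Floer homology has coefficients in $\mathbb F=\mathbb F_2$. We write $W(\gamma)$ for a Dehn filling of $W$, and $W\cut\Gamma$ for the complement of an open regular neighborhood of $\Gamma$. The distance between two slopes is their geometric intersection number.

\subsection{Floer simple knots and L-space slopes}

The rank inequality holds in each $\operatorname{Spin}^c$ structure, so for a Floer simple knot it is an equality in each of them. By the K\"unneth formula and \cite{OSgenus}, a Floer simple knot contained in a ball is the unknot.

Let $W$ be a compact oriented three-manifold with torus boundary and $b_1(W)=1$. Let $\mathcal L(W)$ be the set of slopes whose fillings are L-spaces.

\begin{theorem}[Rasmussen--Rasmussen \cite{RR}]\label{RR}
\begin{enumerate}
\item[(a)] A slope $\gamma$ is an interior point of $\mathcal L(W)$ if and only if $W(\gamma)$ is an L-space in which the core of the filling is Floer simple.
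\item[(b)] If $\mathcal L(W)$ has at least two elements, it is an interval of slopes that misses the rational longitude. This interval is determined by any one of its interior points, the map $H_1(\partial W)\to H_1(W)$, and the Turaev torsion $\tau(W)$.
\end{enumerate}
\end{theorem}

Suppose that $N$ has two boundary tori, that $H_1(N)\cong\mathbb Z^2$, and that the core $\kappa$ of a filling of one boundary torus has infinite order in homology. Then the torsion of the filled manifold is the image of the Alexander polynomial $\Delta_N$, divided by $1-[\kappa]$ \cite{Turaev}.

For a Floer simple knot $K$ in an L-space $Y$, the generator in the $\operatorname{Spin}^c$ structure $\mathfrak s$ has Alexander grading $\pm\frac12\bigl(d(Y,\mathfrak s)-d(Y,\mathfrak s+\operatorname{PD}[K])\bigr)$; see \cite[Section 5]{NW}. Together with genus detection \cite{NiAct}, this gives:

\begin{lemma}\label{NW}
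Homologous Floer simple knots in an L-space have the same Alexander-graded knot Floer homology. A null-homologous one bounds a disk.
\end{lemma}

We also use the following theorem.

\begin{theorem}[{\cite[Theorem 2.4.4]{CGLS}}]\label{CGLS}
Let $N$ be irreducible, with boundary two incompressible tori $S$ and $T$. If $S$ compresses in two fillings of $T$ whose slopes have distance at least two, then $N$ is $T^2\times I$ or a cable space.
\end{theorem}

\subsection{Bordered invariants of a handle}

Let $P_h$ be the product of $S^1$ with a genus $h$ surface with one boundary component. Let $f$ be its fiber and $s$ the boundary of a section. Parametrize $\partial P_h$ by $f$ and a dual class $\sigma$, and write $s=\sigma+jf$. We use the description of bordered Floer homology \cite{LOT} by immersed curves \cite{HRW1}.

The \emph{staircase} $(d_{k_1}\cdots d_{k_r})$ is the closed curve that follows the square grid dual to the puncture, alternating \emph{steps} of one unit in the direction $\sigma$ with \emph{runs} of $k_1,\dots,k_r$ units in the direction $f$. When all $k_i\ge1$, its type D structure is the cycle made of the segments
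\[
d_k:\quad \bullet\xrightarrow{\rho_{123}}\circ\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}\circ\xrightarrow{\rho_2}\bullet
\qquad(k\text{ generators }\circ).
\]
The solid torus $P_0$ has invariant $(d_j)$.

\begin{theorem}[Hanselman--Rasmussen--Watson \cite{HRW2}]\label{curves}
$\CFD(P_h)$ is a direct sum of staircases of the forms
\[
(d_j),\qquad (d_jd_j),\qquad (d_{j+2\kappa}\,d_{j-2\kappa})\quad(1\le\kappa\le h),
\]
with $4^h$ steps in total. The first form occurs, and the last occurs for each $\kappa$.
\end{theorem}

A summand with $r$ steps has homology class $rs$. By the pairing theorem, $\rk\HF(Y_{g,n})\ge4^gn$ for $n\ge1$. Equality holds for $n\ge2g-1$, by the large surgery formula for the Borromean knot \cite{OSknot}. We call a rationally null-homologous knot in $Y_{g,n}$ \emph{minimal} if its knot Floer homology has rank $4^gn$. For $n\ge\max\{1,2g-1\}$, minimal means Floer simple.

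\section{Knots That Are Floer Simple in Two Lens Spaces}

Identify $\partial V$ with $\mathbb R^2/\mathbb Z^2$, with longitude $f=(1,0)$ and meridian $m=(0,1)$. A slope $\gamma=(p,q)\ne m$ is identified with the number $q/p$, and $V(\gamma)$ is a lens space of order $|\det(\gamma,m)|$. Put $\alpha_j=(j,1)$, and let $K_w$ be the curve $\alpha_w$ pushed into $V$.

\subsection{The model braids}

Let $w\ge1$, let $\theta$ be irrational, and let $e\subset\partial V$ be the straight segment from $z=(0,0)$ to $z'=(w,w\theta)$. Push $e$ slightly into $V$ and join its ends by an arc in the meridian disk over $0$. The result $B(w,\theta)$ is a $0$- or $1$-bridge braid. The relation between these braids and simple knots is due to Greene, Lewallen and Vafaee \cite{GLV}. We need it in the following form.

\begin{lemma}\label{model}
There are nonzero $v_1,\dots,v_w\in\mathbb Z^2$, with sum $m$ and $\det((1,\theta),v_i)>0$, such that for all $\gamma\neq m$,
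\[
\rk\HFK(V(\gamma),B(w,\theta))=\sum_{i=1}^w|\det(\gamma,v_i)| .
\]
If $0<\theta<1/w$, then $B(w,\theta)=K_w$, and the $v_i$ consist of $(w-1,1)$ and $w-1$ copies of $(-1,0)$.
\end{lemma}

\begin{proof}
Let $\beta$ be the meridian over $1/2$, and let $\alpha$ be a curve of slope $\gamma$ that misses $e$. Then $(\partial V,\alpha,\beta,z,z')$ is a diagram for the knot.

The segment $e$ cuts $\beta$ into $w$ arcs. In the plane, the $i$-th arc goes upward from one lift of $e$ to a different lift. Let $v_i$ be the translation from the first lift to the second. These vectors are nonzero, have sum $m$, and satisfy the stated inequality.

Shrink $e$ by an isotopy to a tiny arc. We can then straighten the $w$ arcs into segments with directions $v_i$, and straighten $\alpha$ into a line. There are now $\sum|\det(\gamma,v_i)|$ generators.

A lift of $\beta$ meets each lift of $e$ at most once. So a bigon whose $\beta$-side crosses a lift of $e$ contains a basepoint. Any other bigon would be bounded by two straight segments, which is impossible. Hence the differential is zero.

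If $0<\theta<1/w$, the lifts of $e$ that meet a lift of $\beta$ start, in order, at $(0,0)$, $(-1,0),\dots,(1-w,0)$, $(0,1),\dots$. This gives the $v_i$. Increasing $\theta$ to $1/w$ is an isotopy from $B(w,\theta)$ to $K_w$.
\end{proof}

So $B(w,\theta)$ is Floer simple in $V(\gamma)$ exactly when no two of the numbers $\det(\gamma,v_i)$ have opposite signs. This holds for all $\gamma$ near $\theta$.

\subsection{Transfer of L-space slopes}

\begin{proof}[Proof of Theorem \ref{two}]
Let $N=V\cut K$. It is irreducible and has incompressible boundary, since $K$ does not lie in a ball. Let $\mu$ be the meridian of $K$, and orient $K$ to have winding number $w\ge0$. We use $r$ for slopes on $\partial\nu K$ and $\gamma$ for slopes on $\partial V$. Let $I\subset\mathbb R$ be the closed interval between the two given slopes.

\medskip\noindent\textbf{Step 1: $K$ is Floer simple in $V(\gamma)$ for every rational $\gamma\in I$.}

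By Theorem \ref{RR}(a), both endpoints of $I$ lie in $\mathcal L(N(r))$ for all $r$ near $\mu$. The rational longitude of $N(r)$ tends to $m$ as $r\to\mu$, so it lies outside $I$. By Theorem \ref{RR}(b), $N(r,\gamma)$ is an L-space for all such $r$ and all rational $\gamma\in I$. Now apply Theorem \ref{RR}(a) to $N(\gamma)$.

\medskip\noindent\textbf{Step 2: $w\ne0$.}

If $w=0$, then by Lemma \ref{NW} the torus $\partial\nu K$ compresses in $N(\gamma)$ for every rational $\gamma\in I$. By Theorem \ref{CGLS}, $N$ is $T^2\times I$ or a cable space. In these manifolds the first homology of each boundary torus injects. But $m$ is null-homologous in $N$ when $w=0$, a contradiction.

\medskip\noindent\textbf{Step 3: the Alexander polynomial.}

Choose an irrational $\theta$ in the interior of $I$. Put $B=B(w,\theta)$ and $N'=V\cut B$. Both $H_1(N)$ and $H_1(N')$ are free on $f$ and $\mu$, with $m=w\mu$. The tori around $K$ and $B$ both map isomorphically onto the subgroup $\langle\mu,wf\rangle$. We use this to identify their slopes.

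Let $I_0\subset I$ be an open interval around $\theta$ in which $B$ is Floer simple. Choose $\gamma=(p,q)\in I_0$ with $p$ a large prime. Then $H_1(N(\gamma))\cong\mathbb Z$. Let $\phi:H_1(N)\to\mathbb Z$ be the quotient map. Up to a unit, the Euler characteristic of $\HFK(V(\gamma),K)$ is
\[
\phi(\Delta_N)\,\frac{1-t^p}{1-t^w},
\]
and the same formula holds for $B$. By Lemma \ref{NW}, $\phi(\Delta_N)$ and $\phi(\Delta_{N'})$ agree up to a unit.

For large $p$, the map $\phi$ is injective on the supports of $\Delta_N$ and $\Delta_{N'}$, and on the finite set of differences between a point of one support and a point of the other. Hence $\Delta_N$ and $\Delta_{N'}$ agree up to a unit. It follows that $N(\gamma)$ and $N'(\gamma)$ have the same torsion for every $\gamma$, and that $N(r)$ and $N'(r)$ have the same torsion for every $r$.

\medskip\noindent\textbf{Step 4: proof of (a).}

For $\gamma\in I_0$, the slope $\mu$ is interior to both $\mathcal L(N(\gamma))$ and $\mathcal L(N'(\gamma))$. By Theorem \ref{RR}(b) these two sets are equal. We deduce:
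\begin{equation}\label{transfer}
\text{if $\mathcal L(N'(r))$ contains three slopes of $I_0$, then $\mathcal L(N(r))=\mathcal L(N'(r))$.}
\end{equation}
Indeed, the same three slopes lie in $\mathcal L(N(r))$. The two sets are intervals that miss the same longitude, so one of the three slopes is interior to both, and Theorem \ref{RR}(b) applies.

The hypothesis of \eqref{transfer} holds for all $r$ near $\mu$. By Theorem \ref{RR}(a), $K$ and $B$ are therefore Floer simple in the same lens space fillings.

\medskip\noindent\textbf{Step 5: proof of (b).}

Suppose that $B$ is the core or a cable of the core. Then there is a slope $r$, at distance at least two from $\mu$, such that $N'(r)$ is a solid torus. By \eqref{transfer}, every slope of $N(r)$ other than its longitude is an L-space slope.

Since $N(r)$ has the same homological data as a solid torus, one of its fillings is a homology sphere. The core of that filling is Floer simple by Theorem \ref{RR}(a), so it bounds a disk by Lemma \ref{NW}. Thus $\partial V$ compresses in $N(r)$ as well as in $N(\mu)=V$. By Theorem \ref{CGLS}, $K$ is the core or a cable of the core.

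For the $(w,q)$-cable we have $\Delta_N=1+x+\dots+x^{w-1}$, where $x$ is the class $f+q\mu$. When $w\ge2$ this determines $q$. Hence $K$ is isotopic to $B$.

\medskip\noindent\textbf{Step 6: $K$ is a closed braid.}

If $w=1$ this follows from (b), so let $w\ge2$. The fillings $V(1,k)$ are three-spheres, and in them $K$ and $B$ form twist families $K^{(k)}$ and $B^{(k)}$. For large $|k|$, the knot $B^{(k)}$ has L-space surgeries along slopes arbitrarily close to $\mu$ \cite{GLV}. These slopes are positive for one sign of $k$ and negative for the other. By \eqref{transfer} the same holds for $K^{(k)}$.

Knots with positive L-space surgeries are tight fibered. So both $\{K^{(k)}\}$ and its mirror family contain infinitely many tight fibered knots. By a theorem of Baker and Motegi \cite{BM}, this happens only if the twisting circle is a braid axis.
\end{proof}

\begin{corollary}\label{three}
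Let $J\ge2$, and suppose that $K\subset V$ is Floer simple in $V(\alpha_j)$ for $j=J-1,J,J+1$. Then $K$ is either an unknot in a ball or $K_w$ with $1\le w\le J$. In both cases $K$ is Floer simple in $V(\alpha_j)$ for all $j\ge J-1$.
\end{corollary}

\begin{proof}
We may assume that $K$ is not in a ball. Apply Theorem \ref{two} to $\alpha_J$ and $\alpha_{J+1}$. Its proof gives $B=B(w,\theta)$ with $1/(J+1)<\theta<1/J$. By part (a), $B$ is Floer simple in all three fillings, so $\det(\alpha_j,v_i)\ge0$ for $j=J-1,J,J+1$.

The middle of these three numbers is the average of the other two, and $v_i\ne0$. Therefore $\det(\alpha_J,v_i)\ge1$. Summing over $i$ gives $w\le J$. Then $\theta<1/w$, so $B=K_w$, and $K=K_w$ by part (b). By Lemma \ref{model}, $K_w$ is Floer simple in $V(\alpha_j)$ for all positive $j\ge w-1$.
\end{proof}

\section{Moving the Knot off the Handles}

Let $Y=Y_{g,n}$ with $g,n\ge1$. We use these standard facts \cite{Jaco}. The manifold $Y$ is irreducible, and its Seifert fibration is unique up to isotopy. Any family of disjoint incompressible tori in $Y$ can be made vertical. Vertical tori identify $H_2(Y)$ with $H_1(\Sigma)$.

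Also, $Y$ contains no Klein bottle. The boundary of a neighborhood of one cannot be vertical, and if it compressed we would have $b_1(Y)\le1$.

\begin{proposition}\label{handles}
Let $K\subset Y$ be a nontrivial Floer simple knot. There are disjoint subsurfaces $\Sigma_1,\dots,\Sigma_k\subset\Sigma$, each with connected boundary and positive genus, and with total genus $g$, such that $K$ can be isotoped off $\pi^{-1}(\Sigma_1\cup\dots\cup\Sigma_k)$.
\end{proposition}

\begin{proof}
The knot $K$ is not in a ball, so $M=Y\cut K$ is irreducible. Its boundary is incompressible, since $b_1(M)>1$.

We first show that $H_2(Y)$ is generated by tori in $M$. By the adjunction inequality, $\HF(Y)$ is supported in torsion $\operatorname{Spin}^c$ structures. Since $K$ is Floer simple, the same is true of $\HFK(Y,K)$. Every class in $H_2(Y)$ comes from a class $\xi\in H_2(M)$, because $K$ is rationally null-homologous. Thus the support of $\HFK(Y,K)$ has width zero in the direction $\xi$.

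For an irreducible sutured manifold with toral boundary, this width equals the sutured Thurston norm \cite{FJR}. So the image of $\xi$ in $H_2(M,\partial M)$ is represented by spheres, disks, tori, and annuli disjoint from the meridional sutures. Discard the inessential components, and join the meridional annuli by annuli parallel to $\partial M$. This represents $\xi$ by tori.

A homologically nontrivial torus is incompressible in $Y$. If it lies in $M$, it is therefore isotopic in $M$ to a JSJ torus or to a vertical torus in a Seifert piece. Disjoint incompressible tori in $Y$ give orthogonal classes in $H_1(\Sigma)$. Each JSJ torus of $M$ can be made disjoint from each of the generating tori, so it is null-homologous in $Y$.

The Seifert pieces of $M$ have orientable bases, as there are no Klein bottles. In each piece whose base has genus $h\ge1$, choose a copy $Q$ of $P_h$ made of regular fibers. The class of a vertical torus in the piece is a combination of classes of tori in $Q$ and of boundary tori. Hence the submanifolds $Q$ together carry $H_2(Y)$.

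Suppose that some $\partial Q$ compresses in $Y$. It compresses outside $Q$. Also $Q$ contains a nonseparating torus, so it does not lie in a ball. Therefore the complement of $Q$ is a solid torus. Since $Y$ is irreducible, the fibration of $Q$ extends over $Y$. By uniqueness of the fibration, $Q$ is isotopic to the preimage of the complement of a disk, and we are done.

Otherwise, make all the tori $\partial Q$ vertical. Each $Q$ becomes the preimage of a subsurface with connected boundary and positive genus. These subsurfaces carry $H_1(\Sigma)$, so their total genus is $g$.
\end{proof}

\section{Replacing a Handle by Solid Tori}

Write $(d_i)_\tau$ for a type D structure over $\mathbb F(\tau)$ obtained from $(d_i)$ by multiplying one arrow by $\tau^{\pm1}$. Geometrically, the next lemma smooths a self-intersection of a staircase.

\begin{lemma}\label{deform}
Let $A$ be a bounded, finitely generated type A structure over the torus algebra. If $j\ge1$ and $i\ge j+2$, then
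\[
\rk H(A\boxtimes(d_id_j))\ge\rk H(A\boxtimes(d_{i-1})_\tau)+\rk H(A\boxtimes(d_{j+1})_\tau).
\]
\end{lemma}

\begin{proof}
Write $(d_id_j)$ as the cycle
\[
x\xrightarrow{\rho_{123}}u_1\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}u_i\xrightarrow{\rho_2}y\xrightarrow{\rho_{123}}v_1\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}v_j\xrightarrow{\rho_2}x .
\]
Add $\tau\rho_2x$ to $\delta u_{i-1}$. Since $\rho_{23}\rho_2=\rho_2\rho_{123}=0$, the result is a type D structure $D_\tau$ over $\mathbb F[\tau]$. Over $\mathbb F(\tau)$, change basis by
\[
x'=x+\tau^{-1}\rho_3u_i,\qquad y'=y+\tau^{-1}\rho_1u_{i-j-1},\qquad v_t'=v_t+\tau^{-1}u_{i-j-1+t}.
\]
Using $\rho_3\rho_2=\rho_2\rho_1=0$, we find
\begin{gather*}
\delta x'=\rho_{123}u_1,\qquad \delta u_t=\rho_{23}u_{t+1}\ \ (t<i-1),\qquad \delta u_{i-1}=\tau\rho_2x',\\
\delta y'=\rho_{123}v_1',\qquad\delta v_t'=\rho_{23}v'_{t+1}\ \ (t<j),\qquad\delta v_j'=\tau^{-1}\rho_{23}u_i,\qquad\delta u_i=\rho_2y'.
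\end{gather*}
So $D_\tau$ splits as $(d_{i-1})_\tau\oplus(d_{j+1})_\tau$. The homology of $A\boxtimes D_\tau$ at $\tau=0$ has rank at least its rank over $\mathbb F(\tau)$.
\end{proof}

Now write $Y_{g,n}=Z\cup P_h$, where $P_h$ is the preimage of a subsurface of genus $h\ge1$ with connected boundary. Let $s$ be the boundary of a section of $P_h$. Orient $f$ so that $Z(s+tf)=Y_{g-h,\,n+t}$.

\begin{proposition}\label{fill}
Let $n\ge1$, and let $K\subset Z$ be minimal in $Y_{g,n}$. Then $K$ is minimal in $Z(s)$ and in $Z(s+f)$. If $n\ge2$, it is also minimal in $Z(s-f)$. If $n=1$, $Z$ is a solid torus, and $K$ has nonzero winding number, then $\HFK(Z(s-f),K)=0$.
\end{proposition}

\begin{proof}
In $H_1(Z)$ the class of $K$ is a multiple of $f$. So $K$ is rationally null-homologous in each of these fillings that has nonzero Euler number.

Choose an admissible doubly pointed bordered diagram for $(Z,K)$, and let $A^-$ be its type A structure over $\mathbb F[U]$ \cite[Section 11.4]{LOT}. Setting $U=1$ gives $\CFA(Z)$. Setting $U=0$ gives a module $A$ whose pairing with the type D structure of a bordered manifold computes $\HFK$ of $K$ in the glued manifold. Parametrize the boundary so that $j\ge3$ in Theorem \ref{curves}, and put $R=4^{g-h}$.

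Let $D$ be a summand of $\CFD(P_h)$ with $|D|$ steps. We claim that
\begin{equation}\label{summand}
\rk H(A\boxtimes D)\ge\rk H(\CFA(Z)\boxtimes D)\ge|D|\,Rn .
\end{equation}
For the first inequality, let $r_D$ be the rank of the homology of $A^-\boxtimes D$ over $\mathbb F(U)$. It is at most the rank at $U=0$, and at most the rank at $U=1$. Because $K$ is rationally null-homologous, the Alexander grading lets us remove all powers of $U$ by rescaling generators, as in \cite[Lemma 5.1]{Chen}. So $\sum_Dr_D=\rk\HF(Y_{g,n})$, and each $r_D$ equals the rank at $U=1$. For the second inequality, note that $Z\cong P_{g-h}$, and add the absolute algebraic intersection numbers of $D$ with the components of the curve of $Z$.

The right side of \eqref{summand} sums to $4^gn=\rk\HFK(Y_{g,n},K)$. So \eqref{summand} is an equality for every $D$. Taking $D=(d_j)$ shows that $K$ is minimal in $Z(s)$. Taking $D=(d_{j+2}d_{j-2})$ and applying Lemma \ref{deform} gives
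\begin{equation}\label{sum}
\rk H(A\boxtimes(d_{j+1})_\tau)+\rk H(A\boxtimes(d_{j-1})_\tau)\le2Rn .
\end{equation}

The structures $(d_{j\pm1})$ come from genus one diagrams for the solid tori with meridians $s\pm f$. In \eqref{sum}, the exponent of $\tau$ in a term of the differential is, up to sign, the multiplicity of one segment of the $\beta$-curve of that diagram in the boundary of the domain. This is additive in the domain. On a periodic domain, it is the intersection number of the corresponding closed surface in the knot exterior with the core of the solid torus.

That intersection number is zero if the Euler number of the filling is nonzero, since the core is then a torsion class. It is also zero in the last case of the proposition, since a closed surface in $S^1\times S^2$ that misses $K$ is then null-homologous. In these cases, rescaling generators by rational powers of $\tau$ removes $\tau$ from the differential, and the corresponding term of \eqref{sum} is $\rk\HFK(Z(s\pm f),K)$.

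The two terms of \eqref{sum} are thus at least $R(n+1)$ and $R(n-1)$; for $n=1$ the second bound is trivial. So both bounds are equalities.
\end{proof}

\section{Knots on Vertical Tori}

\begin{proposition}\label{count}
Let $n\ge2g-1$ and $0\le h<g$. Let $a$ be an integer, with $a\ge1$ if $h=0$, and put $b=n-a$. Then $K(h,a)$ is Floer simple in $Y_{g,n}$ if and only if $a\ge2h-1$ and $b\ge2(g-h)-1$.
\end{proposition}

\begin{proof}
Split $Y_{g,n}=P_h\cup P_{g-h}$ along $\pi^{-1}(c)$. Parametrize this torus by $f$ and $\sigma=[K(h,a)]$, so that $s_1=\sigma-af$ and $s_2=\sigma+bf$.

Glue bordered diagrams for the two sides. Four regions meet the gluing circle: the region of $z$, and the regions of $\rho_1,\rho_2,\rho_3$. Place a second basepoint $z'$ in the region of $\rho_1$ or of $\rho_3$. It is joined to $z$ by a short arc of the gluing circle that misses the $\beta$-curves. It is also joined to $z$ by a path beside one parametrizing arc that misses the $\alpha$-curves. So the two choices represent the curves $f$ and $\sigma$ on the torus. Hence the knot Floer complex of $K(h,a)$ is the box tensor product with all terms involving one chord deleted. This deletion is induced by an algebra homomorphism, so we may compute it with the staircases of Theorem \ref{curves}.

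We use the picture of the box tensor product in \cite[Section 2]{HRW1}, with $f$ horizontal and $\sigma$ vertical. The curves $\gamma_1$ of $P_h$ follow the integer grid. The curves $\gamma_2$ of $P_{g-h}$ follow the grid shifted by $(\frac12,\frac12)$. Generators are intersection points, and the differential counts bigons. The two grids cut the torus into four squares, corresponding to $z,\rho_1,\rho_2,\rho_3$.

The squares of $z$ and $z'$ form a vertical column. (For two solid tori this picture is a Heegaard diagram, which shows that the vertical column goes with the vertical knot.) Rotation by $\pi$ preserves our curves and exchanges the two columns. So we may assume that the bigons to be counted lie in the column $\frac12\le x\le1$.

Orient all steps upward. The runs of $\gamma_1$ go left by $a$ or $a\pm2\kappa$ units, where $1\le\kappa\le h$. The runs of $\gamma_2$ go right by $b$ or $b\pm2\kappa$ units, where $1\le\kappa\le g-h$. Call a run \emph{backward} if this number is negative and \emph{forward} if it is positive. Intersection points on backward runs have negative sign, and all others have positive sign. The signed count is $4^gn$, and bigons join points of opposite signs. So the knot is Floer simple exactly when the homology has no negative part.

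A bigon in the column lifts to a rectangle with left side on $\gamma_2$ and right side on $\gamma_1$. Its top lies on the first edge of a forward run, and its bottom lies on the last edge of a backward run. Its negative corner is the one on the bottom.

If one of the two inequalities fails, some backward run has length at least two. The generators on its first edge are corners of no bigon, so the knot is not Floer simple.

Suppose that both inequalities hold. Then every backward run has length one, and is followed by a step and a forward run. Since $a+b\ge2g-1$, only one of $\gamma_1,\gamma_2$ has backward runs. Say it is $\gamma_1$; the other case is symmetric.

Lift a negative generator to $(\frac12,0)$. There $\gamma_1$ moves right to $(1,0)$, then up to $(1,1)$, then left. The step of $\gamma_2$ through the generator ends at height $\frac12$. Either $\gamma_2$ turns right there, giving a bigon with top at height $\frac12$, or it continues upward, giving a bigon with top at height $1$. So each negative generator is a corner of exactly one bigon. The positive corner of that bigon determines both the run of $\gamma_1$ and the step of $\gamma_2$, so distinct negative generators have distinct partners. All negative generators therefore cancel, and the knot is Floer simple.
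\end{proof}

\section{Proof of Main Theorem}

The listed knots are homotopically nontrivial, and they are Floer simple by Proposition \ref{count}. Conversely, let $K\subset Y_{g,n}$ be a nontrivial Floer simple knot. It is minimal, since $n\ge2g-1$. By Proposition \ref{count}, it suffices to show that $K$ is some $K(h,a)$ with $0\le h<g$, and with $a\ge1$ if $h=0$.

Choose $\Sigma_1,\dots,\Sigma_k$ as in Proposition \ref{handles}, with $k$ as small as possible. The closure $X$ of the complement of their preimages is the product of a planar surface with $S^1$, and it contains $K$. Let $T_1,\dots,T_k$ be its boundary tori. Let $s_i\subset T_i$ be the boundary of a section over $\Sigma_i$.

\medskip\noindent\textbf{Case 1: $k=1$.}

Here $X$ is a solid torus and $s_1=\alpha_n$. If $n\ge2$, then Proposition \ref{fill} and Corollary \ref{three} give $K=K_w=K(0,w)$ with $w\ge1$.

If $n=1$, then $K$ is Floer simple in $X(\alpha_1)$ and $X(\alpha_2)$. By Theorem \ref{two} it is a closed braid, with some winding number $w\ge1$. By Proposition \ref{fill}, its knot Floer homology in $X(m)=S^1\times S^2$ vanishes. If $w\ge2$, its exterior in $S^1\times S^2$ is irreducible with incompressible boundary, so that group is nonzero by \cite{Juhasz}. Hence $w=1$ and $K=K(0,1)$.

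\medskip\noindent\textbf{Case 2: $k\ge2$.}

Fill each $T_i$ along $s_i+j_if$, where $j_i\geq-1$. The result is a lens space of order $n+\sum j_i$. Note that $n-(k-1)\ge k\ge2$. So we may apply Proposition \ref{fill} to the $k$ handles one after another. It shows that $K$ is Floer simple whenever every $j_i$ lies in $\{-1,0,1\}$.

Filling all the tori but one gives a solid torus with longitude $f$. Apply Corollary \ref{three} to each variable in turn. It shows that $K$ is Floer simple whenever every $j_i\ge-1$.

Let $N=X\cut K$, and let $N_j$ be the result of filling $T_2,\dots,T_k$ only. One more application of Corollary \ref{three} gives:
\begin{equation}\label{cable}
\text{for all $j_2,\dots,j_k\ge0$, the manifold $N_j$ is reducible or is the exterior of some $K_w\subset V$.}
\end{equation}

The manifold $N$ is irreducible with incompressible boundary. It contains no Klein bottle and has at least three boundary components. So each of its JSJ pieces is either hyperbolic, or Seifert fibered over an orbifold of negative Euler characteristic.

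We claim that no Seifert piece has fiber $f$ on a torus $T_i$. Otherwise $N$ contains an essential annulus with both boundary curves fibers on $T_i$. By an isotopy of $X$, make it vertical in $X$. It then separates $X$. The side that does not contain $K$ is not the preimage of a disk, because the annulus is essential in $N$. So that side contains another torus $T_{i'}$, and hence a vertical annulus from $T_i$ to $T_{i'}$ that misses $K$. Joining $\Sigma_i$ to $\Sigma_{i'}$ by the corresponding band lowers $k$, a contradiction.

Now take $j_2,\dots,j_k$ large. The hyperbolic pieces of $N$ remain hyperbolic after filling, by Thurston's hyperbolic Dehn surgery theorem. By the claim, the distance from $s_i+j_if$ to the fiber of a Seifert piece adjacent to $T_i$ tends to infinity. So each filling of a Seifert piece adds a cone point of large order, and the base keeps negative Euler characteristic. It follows that $N_j$ is irreducible, and that every JSJ torus of $N$ stays essential in $N_j$.

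By \eqref{cable}, $N_j$ contains no essential torus and is not hyperbolic. Hence $N$ is Seifert fibered. The base of $N_j$ has at least $k-1$ cone points, so $N_j$ is a cable space, whose base is an annulus with exactly one cone point. Therefore $k=2$, and $N$ is the product of a pair of pants with a circle.

Since $X=T^2\times I$ is irreducible, the fibration of $N$ extends over $X$, and $K$ is a regular fiber. So $K$ is isotopic to a curve on $T_1$. By \eqref{cable} this curve has slope $\alpha_w$, so it meets $f$ once. Thus $K=K(h,a)$ for some $a$, where $h$ is the genus of $\Sigma_1$ and $1\le h<g$. This proves Theorem \ref{main}. \qed

\end{document}
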